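\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\phi}{\varphi}

\title{General k-means++ Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
General $k$-means++ draws $\ell$ candidates by $D^2$-sampling in each step and lets an arbitrary rule decide which of them becomes a center. Grunau, Özüdoğru, Rozhoň, and Tětek [SODA 2023] placed its worst-case approximation ratio between $k^{1-1/\ell}$ and roughly $k^{2-1/\ell}$. They traced this gap to an adversarial sampling process and left the analysis of that process open.

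We show that, for every fixed $\ell$, the process can inflate the average weight by $\Theta(\log^{\ell-1}k)$, and that the approximation ratio is $\Theta(k^{1-1/\ell}\log^{\ell}k)$. When $\ell$ grows with $k$, the ratio is $\ell^2k^{1-1/\ell}(1+\frac{\ln k}{\ell})^{\ell}$ up to a factor of $O(\min\{\ell,\log k\})$.
\end{abstract}

\section{Introduction}

An instance of $k$-means is a finite multiset $X\subseteq\R^d$ together with an integer $k$. For a set $C$ of centers, write $\phi(x,C)=\min_{c\in C}\|x-c\|^2$ and $\phi(K,C)=\sum_{x\in K}\phi(x,C)$. The task is to find $k$ centers for which $\phi(X,C)$ is close to its minimum, $\OPT$. The standard way to initialize is $k$-means++ of Arthur and Vassilvitskii \cite{AV07}. It picks each new center with probability proportional to its current cost, and its expected approximation ratio is $\Theta(\log k)$.

Implementations often draw several candidates per step and keep one. Scikit-learn, for instance, draws $\ell=\lfloor2+\ln k\rfloor$ candidates and keeps the one that lowers the cost most. One could also choose by a cheap estimate of the cost, by a side constraint, or by a learned predictor. Algorithm~\ref{alg} covers all such variants. Its rule may be randomized and may depend on $X$ and on the entire history.

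\begin{algorithm}[h]
\caption{General $k$-means++}\label{alg}
Input: $X$, $k$, $\ell$, and a rule $\mathcal R$
\begin{algorithmic}[1]
\State $C_0\gets\emptyset$
\For{$i\gets1,\dots,k$}
\State Draw $\ell$ independent candidates from $X$: uniformly if $i=1$, else proportionally to $\phi(\cdot,C_{i-1})$.
\State Let $\mathcal R$ select one candidate $x$, and put $C_i\gets C_{i-1}\cup\{x\}$.
\EndFor
\State \Return $C_k$
\end{algorithmic}
\end{algorithm}

How much of the guarantee comes from the sampling alone? Let $\rho(k,\ell)$ be the supremum of $\E[\phi(X,C_k)]/\OPT$ over all rules and all instances with $\OPT>0$. Grunau, Özüdoğru, Rozhoň, and Tětek \cite{GORT23} introduced this question. They gave a lower bound of $\Omega(k^{1-1/\ell})$ and an upper bound of $O(k^{2-1/\ell}\ell\log k)$.\footnote{The dependence on $\ell$ in the latter statement has to be at least quadratic, as Theorem~\ref{thm:main} shows for $\ell\gg\log k$. We do not use that bound.} Even for two candidates, these are more than a factor of $k$ apart. The loss comes from a sampling process whose analysis they posed as an open problem \cite[Appendix B.2]{GORT23}.

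We analyze that process and find that neither bound is tight. Throughout, $\ell\ge2$ is an integer, and hidden constants are absolute unless $\ell$ is said to be fixed. For $x\ge1$, put
\[
G(x)=\Big(1+\frac{\ln x}{\ell}\Big)^{\ell},\qquad
g(x)=\Big(1+\frac{\ln x}{\ell}\Big)^{\ell-1},\qquad
\lambda(x)=\ell^{\,\ln x/(\ell+\ln x)}.
\]

\begin{theorem}\label{thm:main}
For all $k\ge5$ and $\ell\ge2$,
\[
\Omega\big(\ell^2k^{1-1/\ell}\,G(k)/\lambda(k)\big)\ \le\ \rho(k,\ell)\ \le\ O\big(\ell^2k^{1-1/\ell}\,G(k)\big).
\]
In particular, $\rho(k,\ell)=\Theta(k^{1-1/\ell}\log^{\ell}k)$ for every fixed $\ell$.
\end{theorem}

So two candidates give $\Theta(\sqrt k\log^2k)$. With $\ell=\lfloor2+\ln k\rfloor$, the worst rule has ratio $k^{1+\ln2}\approx k^{1.69}$ up to logarithmic factors. For $\ell\ge\ln^2k$, the ratio is $\Theta(\ell^2k^2)$. The lower bound holds with constant probability, for a rule that follows a fixed priority order on the points.

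\begin{remark}
The two bounds differ by the factor $\lambda(k)=O(\min\{\ell,\log k\})$. This factor is constant when $\ell=O(1)$ and when $\ell=\Omega(\log k\log\log k)$. We do not remove it in the range between. We also make no attempt to optimize absolute constants.
\end{remark}

\noindent\textbf{Related Work:}
The greedy rule does far better than the worst rule: its ratio is $O(\ell^3\log^3k)$, and this is nearly tight \cite{GORT23}. Bhattacharya, Eube, Röglin, and Schmidt \cite{BERS20} introduced noisy $k$-means++, in which each sampling probability is perturbed by a factor in $[1-\varepsilon,1+\varepsilon]$. Grunau, Özüdoğru, and Rozhoň \cite{GOR23} proved that it is $O(\log k)$-approximate, and Shah \cite{Sha26} sharpened the dependence on $\varepsilon$. Both analyses need the perturbation to be bounded from below as well as from above, which fails for a selection rule. For $\ell=1$, the leading constant is studied in \cite{MRS20,KN26,Red26}.

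Our upper bound builds on the main idea of \cite{GOR23}. Light elements are hard to delete, so they hold the average down. This mechanism fails with probability exponentially small in the number of light survivors, so failures can be summed over all scales at constant cost. In \cite{GOR23}, ``light'' means below a fixed threshold. Here the average really does grow, and lightness has to be measured against the time that remains.

\section{Reduction to a Deletion Game}\label{sec:game}

We state the process of \cite[Definition B.3]{GORT23}, numbering the rounds by how many elements remain.

\begin{definition}[$\ell$-point process]\label{def:process}
The process starts from a set $E_n$ of $n$ elements with nonnegative weights $w_n$. Round $j=n,n-1,\dots,1$ begins with a set $E_j$ of $j$ elements and weights $w_j$. Write $Z_j=\sum_{a\in E_j}w_j(a)$ and $A_j=Z_j/j$.
\begin{enumerate}
\item We draw $\ell$ independent candidates from $E_j$, proportionally to $w_j$. An adversary deletes one of them, which leaves $E_{j-1}$. (If $Z_j=0$, it deletes any element.)
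\item The adversary picks new weights with $0\le w_{j-1}(a)\le w_j(a)$ for all $a\in E_{j-1}$.
\end{enumerate}
The adversary may be adaptive and randomized.
\end{definition}

Our upper bound uses just one property of the first step. Given the history before round $j$, the probability $p_j(a)$ that $a$ is deleted satisfies
\begin{equation}\label{eq:smooth}
Z_j\,p_j(a)\le\ell\,w_j(a).
\end{equation}
It therefore also covers adversaries that may draw fewer than $\ell$ candidates, as in \cite{GORT23}.

\begin{definition}[Advantage]
The \emph{advantage} $\mathrm{adv}(n,\ell)$ is the supremum of $\E[\max_{1\le r\le n}A_r]/A_n$ over all adversaries and all initial weights with $A_n>0$.
\end{definition}

The advantage is trivially at most $n$, and this is the factor lost in the upper bound of \cite{GORT23}. Their appendix also discusses the process itself, and we claim no priority for small special cases of our lower bound. To our knowledge, the order of growth was not known for any fixed $\ell\ge2$.

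\begin{theorem}\label{thm:game}
For all $n,\ell\ge2$, we have $\Omega(g(n)/\lambda(n))\le\mathrm{adv}(n,\ell)\le O(g(n))$. The lower bound holds already for $\E[A_1]/A_n$, and with weights that never change.
\end{theorem}

We prove the upper bound in Section~\ref{sec:analysis} and the lower bound in Section~\ref{sec:lower}. The next lemma turns the former into the upper bound of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:reduction}
If $\mathrm{adv}(n,\ell)\le\alpha g(n)$ for all $n\ge1$, then $\rho(k,\ell)\le8\ell k^{1-1/\ell}\,(1+\alpha\ell G(k))$.
\end{lemma}

The proof follows the charging scheme of \cite{Das13,BERS20}. Fix an optimal partition of $X$ into $k$ clusters, and let $\phi^*(K)$ be the cost of a cluster $K$ with respect to its mean. A cluster is \emph{covered} once it contains a center. Let $H_i$ and $U_i$ be the total costs of the covered and the uncovered clusters after step $i$.

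We use \cite[Lemmas 3.1 and 3.2]{AV07}: if $x$ is drawn from $K$ uniformly, or proportionally to $\phi(\cdot,C)$, then $\E[\phi(K,C\cup\{x\})]\le8\phi^*(K)$. The following consequence is essentially \cite[Lemma B.2]{GORT23}.

\begin{lemma}\label{lem:covered}
For every $i\le k$, we have $\E[H_i]\le8\ell k^{1-1/\ell}\,\OPT$.
\end{lemma}
\begin{proof}
Fix a cluster $K$. If $K$ is uncovered before step $t$, let $\pi_t$ be the conditional probability that a given candidate of that step lies in $K$. Otherwise let $\pi_t=0$. When all candidates lie in $K$, the cluster becomes covered, and this happens at most once. Hence $\sum_t\E[\pi_t^\ell]\le1$, and Hölder's inequality gives $\sum_t\E[\pi_t]\le k^{1-1/\ell}$.

The contribution of $K$ to $H_i$ is at most the sum of $\phi(K,C_{t-1}\cup\{x\})$ over all steps $t$ before which $K$ is uncovered and all candidates $x\in K$ of step $t$. This sum has expectation at most $8\phi^*(K)\,\ell\sum_t\E[\pi_t]$. Now add over $K$.
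\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Call a step \emph{clean} if all its candidates lie in uncovered clusters, and \emph{dirty} otherwise. The first step is clean. Treat the clusters as elements. An element is deleted when it gets covered in a clean step. An element covered in a dirty step stays, with weight zero. An uncovered element has its current cost as weight.

After step $i\ge1$ there are $m_i\ge k-i$ elements, of total weight $U_i$. Moreover, $m_k$ is the number of dirty steps. Put $\bar A=U_k/m_k$, or $\bar A=0$ if $m_k=0$, in which case $U_k=0$. Then
\[
U_k=\sum_{i=2}^k\mathbf 1[\text{step $i$ is dirty}]\cdot\bar A .
\]

Condition on the history up to a step $i\ge1$ with $m_i\ge1$. In each later step, reveal first whether it is clean. A dirty step only lowers weights. In a clean step, the clusters of the candidates are independent and distributed proportionally to the weights. So the rest of the run is an initial part of an $\ell$-point process on $m_i$ elements, with starting total weight at most $U_i$, and $\bar A$ is at most the largest of its averages. The conditional expectation of $\bar A$ is thus at most $\alpha g(m_i)U_i/m_i$.

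Given the first $i-1$ steps, step $i$ is dirty with probability at most $\ell H_{i-1}/(H_{i-1}+U_{i-1})$. If it is dirty, then $m_i=m_{i-1}\ge k-i+1$ and $U_i\le U_{i-1}$. The function $g(x)/x$ is decreasing, so
\[
\E[U_k]\le\alpha\ell\sum_{i=2}^k\E[H_{i-1}]\,\frac{g(k-i+1)}{k-i+1}.
\]
Finally, $\sum_{m=1}^{k-1}g(m)/m\le1+\int_1^kg(x)\,dx/x=G(k)$. Lemma~\ref{lem:covered} and $\phi(X,C_k)=H_k+U_k$ finish the proof.
\end{proof}

\section{Analysis of the Deletion Process}\label{sec:analysis}

This section proves the upper bound of Theorem~\ref{thm:game}. We begin with the intuition. Let round $j$ last $1/Z_j$ units of time. By \eqref{eq:smooth}, an element of weight $w$ is then deleted at rate at most $\ell w$. Suppose the process needs time $u$ to get from $j$ elements down to $r\ll j$. Total weight never increases, so $A_ju$ is at least about $1$. Also, at least about $je^{-\ell A_ju}$ elements survive for time $u$, so $A_ju$ is at least about $\ln(j/r)/\ell$.

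We show that these two bounds \emph{add up}, except with probability exponentially small in $r$. Consequently each round takes only a small fraction of the remaining time. The last rounds must then be long, which means that their weights are small.

Fix $r$ and suppose that $Z_r>0$. For $r\le j\le n$, define
\[
u_j=\frac r{Z_r}+\sum_{i=r+1}^j\frac1{Z_i},\qquad y_j=A_ju_j,\qquad\bar y_j=1+\frac{\ln(j/r)}{\ell}.
\]
Since $Z_i\le Z_j$ for $i\le j$, we always have $y_j\ge1$.

\begin{definition}[Deficit]
An index $j\ge r$ is \emph{far} from $r$ if $j\ge\ell^4r$, and \emph{near} otherwise. If $j$ is far and $Z_r>0$, the \emph{deficit} is $\delta_{r,j}=\max\{0,\ \ell(\bar y_j-y_j)-4\}$. In all other cases $\delta_{r,j}=0$.
\end{definition}

The first lemma is deterministic: small deficits force a small average.

\begin{lemma}\label{lem:det}
There are an absolute constant $\alpha_1$ and non-random numbers $\omega_{r,j}\ge0$ with $\sum_{j=r}^n\omega_{r,j}\le5$ such that, for every $r$,
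\[
A_r\le\alpha_1\,g(n)\,A_n\exp\Big(\sum_{j=r}^n\omega_{r,j}\,\delta_{r,j}^2\Big).
\]
\end{lemma}
\begin{proof}
We may assume $Z_r>0$, and we write $\delta_j=\delta_{r,j}$. We have $A_r=1/u_r$, $A_n=y_n/u_n$, and $u_{j+1}/u_j=1+1/(Z_{j+1}u_j)\le1+1/(jy_j)$. Therefore
\begin{equation}\label{eq:telescope}
\frac{A_r}{A_n}\le\frac1{y_n}\exp\Big(\sum_{j=r}^{n-1}\frac1{jy_j}\Big).
\end{equation}
It remains to replace $y_j$ by $\bar y_j$.

If $j$ is far, then $\bar y_j-y_j\le(\delta_j+4)/\ell$. Together with $y_j\ge1$, this gives $\bar y_j/y_j\le\delta_j+5$ and
\[
\frac1{y_j}-\frac1{\bar y_j}\le\frac{(\delta_j+4)(\delta_j+5)}{\ell\bar y_j^2}\le\frac{2\delta_j^2+41}{\ell\bar y_j^2}.
\]
If $j$ is near, then $\bar y_j/y_j\le1+4\ln\ell/\ell\le3$ and $1/y_j-1/\bar y_j\le4\ln\ell/\ell$. The sum of $1/j$ over near indices is at most $1+4\ln\ell$. So near indices contribute at most $4\ln\ell\,(1+4\ln\ell)/\ell\le11$ to $\sum_j\frac1j(1/y_j-1/\bar y_j)$.

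Comparing sums with integrals in the variable $t=\ln(j/r)$ gives
\[
\sum_{j=r}^{n-1}\frac1{j\bar y_j}\le1+\ell\ln\bar y_n,\qquad\sum_{j=r}^{n-1}\frac1{j\ell\bar y_j^2}\le2.
\]
Whether $n$ is near or far, $1/y_n\le(\delta_n+5)/\bar y_n\le6e^{\delta_n^2}/\bar y_n$. Substituting into \eqref{eq:telescope},
\[
\frac{A_r}{A_n}\le6e^{94}\,\bar y_n^{\,\ell-1}\exp\Big(\delta_n^2+\sum_{j=r}^{n-1}\frac{2\delta_j^2}{j\ell\bar y_j^2}\Big).
\]
The coefficients of the squared deficits add up to at most $5$, and $\bar y_n^{\,\ell-1}\le g(n)$.
\end{proof}

The second lemma says that deficits are unlikely, especially when $r$ is large.

\begin{lemma}\label{lem:tail}
For all $r\le j\le n$ and $x\ge0$, we have $\P[\delta_{r,j}>x]\le\exp(1-r/4-e^{x/2}/4)$.
\end{lemma}

We derive it from the following estimate, in which $q$ plays the role of the number of light survivors. We use the convention $1/0=\infty$.

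\begin{lemma}\label{lem:survivors}
Let $1\le r<j\le n$ and $0<q\le j/\ell^2$. Given any history before round $j$ with $Z_j>0$,
\[
\P\Big[A_j\sum_{i=r+1}^j\frac1{Z_i}\le1+\frac{\ln(j/q)-4}{\ell}\Big]\le4^re^{1-2q}.
\]
\end{lemma}
\begin{proof}
We use the classical embedding into continuous time. Let round $i$ last $\eta_i/Z_i$, with the deletion taking place at its end. The $\eta_i$ are independent exponential variables of mean one, independent of the process.

\emph{A potential.} Put $\mu=\ell q/j$, so that $\mu\le1/\ell$. Let $\psi$ be the increasing $C^1$ function on $[0,\infty)$ defined by $\psi(0)=1/4$ and
\begin{equation}\label{eq:ode}
\psi'=\mu\psi+\ell\,\big(1-(1+\mu)\psi\big)^+ .
\end{equation}
Start the clock at the beginning of a round $i$, and let $N(T)$ be the number of elements left at time $T$. We claim that, given any history before that round, for all $T\ge0$,
\begin{equation}\label{eq:potential}
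\E[4^{-N(T)}]\le F(T):=\prod_{a\in E_i}\psi(w_i(a)T).
\end{equation}

We argue by induction on $i$. If $i=0$ or $Z_i=0$, both sides equal $4^{-i}$. Otherwise abbreviate $Z=Z_i$ and $\psi_a=\psi(w_i(a)s)$. By \eqref{eq:smooth} and \eqref{eq:ode}, for every $s\ge0$,
\[
Z\sum_ap_i(a)\Big(\frac1{\psi_a}-1\Big)\le\mu Z+\ell\sum_aw_i(a)\Big(\frac1{\psi_a}-1-\mu\Big)^+=\frac{F'(s)}{F(s)}.
\]
Suppose that round $i$ deletes $a$ when time $s$ remains. Lowering weights only lowers the product in \eqref{eq:potential}, so by induction the conditional expectation of $4^{-N(T)}$ is at most $F(s)/\psi_a$. Hence
\begin{align*}
\E[4^{-N(T)}]&\le e^{-ZT}F(0)+\int_0^Te^{-Z(T-s)}\,Z\sum_ap_i(a)\frac{F(s)}{\psi_a}\,ds\\
&\le e^{-ZT}F(0)+\int_0^Te^{-Z(T-s)}\big(F'(s)+ZF(s)\big)\,ds=F(T).
\end{align*}

\emph{Bounding $\psi$.} Let $x_0$ be the point where $\psi(x_0)=1/(1+\mu)$. We have $\psi'/\psi\ge\mu$ everywhere, with equality beyond $x_0$. Thus $\psi(x)\le e^{\mu(x-x_0)}/(1+\mu)$ for all $x\ge0$.

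On $[0,x_0]$, equation \eqref{eq:ode} reads $\psi'=\ell-\gamma\psi$ with $\gamma=\ell(1+\mu)-\mu$. So on this interval $\psi'$ decays like $e^{-\gamma x}$, from $\psi'(0)\ge\ell/2$ to $\psi'(x_0)\le\mu$. It follows that
\[
\ell x_0\ge\frac{\ln(\ell/(2\mu))}{1+\mu}\ge(1-\mu)\ln\frac{\ell}{2\mu}\ge\ln\frac\ell\mu-\frac32,
\]
where we used $\mu\ln(\ell/(2\mu))\le2\mu\ln(1/\mu)\le2/e$. Also $\ln(1+\mu)\ge\mu-\mu/(2\ell)$ and $\ell/\mu=j/q$. Altogether,
\[
\ln\psi(x)\le\mu\Big(x-1-\frac{\ln(j/q)-2}{\ell}\Big).
\]
Define $T$ by $A_jT=1+(\ln(j/q)-4)/\ell$. If $T\le0$, the lemma is trivial. Otherwise \eqref{eq:potential} with $i=j$ gives $\E[4^{-N(T)}]\le e^{-2\mu j/\ell}=e^{-2q}$, and so $\P[N(T)\le r]\le4^re^{-2q}$.

\emph{Removing the clock.} The event $N(T)\le r$ says that $\tau:=\sum_{i=r+1}^j\eta_i/Z_i$ is at most $T$. Condition on a complete run of the process in which $u:=\sum_{i=r+1}^j1/Z_i\le T$. Then $\tau$ is a sum of independent exponential variables with mean $u$, so its distribution function $\Phi$ is continuous and log-concave. Jensen's inequality gives the standard bound $\ln\Phi(u)\ge\E[\ln\Phi(\tau)]=-1$. Hence $\P[u\le T]\le e\cdot\P[\tau\le T]\le4^re^{1-2q}$.
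\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Since $y_j\ge1$, we have $\delta_{r,j}\le\ln(j/r)$. So we may assume that $j$ is far and $x<\ln(j/r)$. Put $q=re^{x/2}$. Then $q\le\sqrt{rj}\le j/\ell^2$. If $\delta_{r,j}>x$, then $Z_j>0$ and
\[
A_j\sum_{i=r+1}^j\frac1{Z_i}\le y_j<1+\frac{\ln(j/r)-x-4}{\ell}\le1+\frac{\ln(j/q)-4}{\ell}.
\]
By Lemma~\ref{lem:survivors} and $q\ge r$, this has probability at most $4^re^{1-2q}\le e^{1-q/2}$. Finally, $q\ge(r+e^{x/2})/2$.
\end{proof}

It remains to sum over the scales.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:game}]
By Lemma~\ref{lem:tail}, there is an absolute constant $\alpha_2$ with
\[
\E\big[e^{5\delta_{r,j}^2}-1\big]=\int_0^\infty10x\,e^{5x^2}\,\P[\delta_{r,j}>x]\,dx\le\alpha_2e^{-r/4}.
\]
Since $\sum_j\omega_{r,j}\le5$, convexity gives $\exp(\sum_j\omega_{r,j}\delta_{r,j}^2)\le1+\sum_j\frac{\omega_{r,j}}5(e^{5\delta_{r,j}^2}-1)$. Lemma~\ref{lem:det} therefore implies
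\[
\max_rA_r\le\alpha_1g(n)A_n\Big(1+\sum_{r=1}^n\sum_{j=r}^n\frac{\omega_{r,j}}5\big(e^{5\delta_{r,j}^2}-1\big)\Big).
\]
The last factor has expectation at most $1+\alpha_2\sum_{r\ge1}e^{-r/4}=O(1)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first give an adversary for the process and then build a $k$-means instance around it. The elements are $1,\dots,n$, with fixed weights $1=c_1\ge c_2\ge\dots\ge c_n>0$. The adversary always deletes the candidate with the largest index. Write
\[
S_i=c_1+\dots+c_i,\qquad v_i=\sum_{j=2}^i\frac1{S_j}.
\]
This adversary is easy to analyze because later elements do not affect the order in which earlier ones are deleted.

\begin{lemma}\label{lem:insert}
Element $i$ is the last one deleted with probability at most $\exp(-\ell c_iv_i)$.
\end{lemma}
\begin{proof}
A round deletes an element of $\{1,\dots,i\}$ exactly when all candidates lie in this set. Given that event, the candidates are independent weighted samples from what remains of the set. So the relative order in which $1,\dots,i$ are deleted has the same law as in the process run on these elements alone. It suffices to bound the probability that $i$ is last in that smaller process.

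Fix an ordering $\sigma$ of $\{1,\dots,i-1\}$, and let $s_j\le S_j$ be the total weight of its last $j$ elements. The probability that the deletions follow $\sigma$ and end with $i$ equals $\prod_{j<i}(s_j/(s_j+c_i))^\ell$ times the probability of $\sigma$ in the process on $\{1,\dots,i-1\}$. For $j<i$,
\[
\frac{s_j}{s_j+c_i}\le1-\frac{c_i}{S_j+c_i}\le\exp\Big(-\frac{c_i}{S_{j+1}}\Big).
\]
Multiply over $j$ and sum over $\sigma$.
\end{proof}

We now make each weight just large enough for these probabilities to have a small sum.

\begin{lemma}\label{lem:weights}
For every $n\ge2$, there are weights $1=c_1\ge\dots\ge c_n>0$ such that
\begin{enumerate}
\item $\sum_{i:\,c_i<1}\exp(-\ell c_iv_i)\le e^{-9}$,
\item $v_n=\Omega(G(n)/\lambda(n))$,
\item $S_n/n\le7(1+\ln n/\ell)/v_n$, and
\item $c_n\ge1/(\ell v_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi(t)=t+9+\ln\ell+2\ln(2+t/\ell)$ and $\xi_i=\xi(\ln i)$. For $t\ge0$ we have $\xi(t)\ge9$ and $0<\xi'(t)\le3/2$. Start with $c_1=1$ and $v_1=0$. For $i\ge2$, let $c_i$ be the largest $c\in(0,1]$ with
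\[
\ell c\,\Big(v_{i-1}+\frac1{S_{i-1}+c}\Big)\le\xi_i .
\]
The left side is continuous and increasing in $c$, so $c_i=\min\{1,\xi_i/(\ell v_i)\}$. This gives item 4, since $\ell v_n\ge\ell/S_2\ge1$. It also gives item 1, because
\[
\sum_{i\ge2}e^{-\xi_i}=\sum_{i\ge2}\frac{e^{-9}\ell}{i(2\ell+\ln i)^2}\le e^{-9}\int_0^\infty\frac{\ell\,dt}{(2\ell+t)^2}\le e^{-9}.
\]

Next, $S_iv_i=S_{i-1}v_{i-1}+c_iv_{i-1}+1\le S_{i-1}v_{i-1}+1+\xi_i/\ell$. Hence
\[
S_iv_i\le(i-1)(1+\xi_i/\ell).
\]
Item 3 follows, as $1+\xi_n/\ell\le7(1+\ln n/\ell)$. For $i\ge2$ we have $v_i/v_{i+1}=1-1/(S_{i+1}v_{i+1})$, and so
\begin{equation}\label{eq:growth}
\ln\frac{v_{i+1}}{v_i}\ge\frac1{i(1+\xi_{i+1}/\ell)}.
\end{equation}

We check that the weights are non-increasing. Using $\ell\ge2$, $\xi_{i+1}\le\xi_i+1$ and $\xi_i\ge9$, the right side of \eqref{eq:growth} is at least
\[
\frac2{i(3+\xi_i)}\ge\frac3{2i\xi_i}\ge\ln\frac{\xi_{i+1}}{\xi_i}.
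\]
Thus $\xi_i/v_i$ is non-increasing, and so is $c_i$.

For item 2, let $L=\ln n$. Sum \eqref{eq:growth}, use $v_2\ge1/2$, and compare with an integral:
\[
\ln(6v_n)\ge\int_0^L\frac{\ell\,dt}{\ell+\xi(t)}\ge\int_0^L\frac{\ell\,dt}{\ell+t}-\int_0^L\frac{\ell\,(\xi(t)-t)}{(\ell+t)^2}\,dt .
\]
The first integral on the right equals $\ln G(n)$. The second is at most
\[
\frac{L\ln\ell}{\ell+L}+\int_0^\infty\frac{9+2\ln(2+x)}{(1+x)^2}\,dx=\ln\lambda(n)+9+4\ln2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:game}]
Use the weights of Lemma~\ref{lem:weights}. By Lemma~\ref{lem:insert} and item 1, the last element has weight $1$ with probability at least $1/2$, so $\E[A_1]\ge1/2$. By items 2 and 3, $A_n=O(\lambda(n)/g(n))$.
\end{proof}

The $k$-means instance has two stages. The first adapts the construction of \cite{GORT23}: the rule covers one cluster by an outlying point and leaves it expensive. In the second stage, the rule spends an extra center on that cluster while running the adversary above. One point is then left without a center, and it is a heavy one.

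\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $h=\lfloor(k-2)/2\rfloor$ and $n=k-2-h$. Then $h\ge k/6$ and $n\ge\max\{2,k/3\}$. Take $c_1,\dots,c_n$ from Lemma~\ref{lem:weights} and append $c_{n+1}=1/(\ell v_n)\le c_n$. Choose a rational number $W$ between $h^{1-1/\ell}/16$ and $h^{1-1/\ell}/8$, and put $\Lambda=W/c_{n+1}=W\ell v_n$.

We describe points with rational masses, which become multiplicities after scaling. Let $f,f',f_1,\dots,f_{h+n}$ be orthonormal vectors, and let $M$ and $R$ be large integers. The instance consists of
\begin{itemize}
\item the origin $o$, of mass $M$;
\item the points $x_t=Rf_t$ for $1\le t\le h$, each of mass $1$;
\item the point $p=Rf$ of mass $W$, and the point $b=Rf+f'$ of mass $1/\ell$;
\item the points $z_i=\sqrt{\Lambda c_i}\,f_{h+i}$ for $1\le i\le n$, each of mass $1$.
\end{itemize}
There are $k+1$ locations. Taking all but $b$ as centers shows that $0<\OPT\le1/\ell$. The rule selects the candidate that comes first in the order
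\[
o,\ b,\ x_1,\dots,x_h,\ p,\ z_n,\dots,z_1 .
\]
We compute probabilities in the limit $M,R\to\infty$. The first center is then $o$. By orthogonality, each later center changes the cost of no location but its own, except that $b$ and $p$ affect each other.

\emph{First stage.} Consider the next $\lceil h/2\rceil$ steps, for as long as only points $x_t$ are selected. In each such step, more than $h/2$ of these points remain. In units of $R^2$, each of them costs $1$, the point $p$ costs $W$, the point $b$ costs $1/\ell$, and the $z_i$ are negligible. The total is at most $3h$. So $b$ is selected with probability at least
\[
1-\Big(1-\frac1{3h\ell}\Big)^\ell\ge\frac1{4h}.
\]
The point $p$ is selected only if all candidates equal $p$, which has probability at most $(2W/h)^\ell\le1/(4h)$. Hence, with probability at least $\frac12(1-e^{-1/8})>1/20$, the point $b$ is selected during these steps and before $p$.

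After that, $p$ costs only $W$, so the remaining points $x_t$ are selected next. At this moment $h+2$ centers have been used and $n$ steps remain.

\emph{Second stage.} The locations of positive cost are now $z_1,\dots,z_n,p$, with costs $\Lambda c_1,\dots,\Lambda c_{n+1}$. The remaining steps are the first $n$ rounds of our process on $n+1$ elements. By Lemma~\ref{lem:insert}, the point $p$ is the one left over with probability at most $\exp(-\ell c_{n+1}v_n)=1/e$. By the same lemma and item 1 of Lemma~\ref{lem:weights}, some $z_i$ with $c_i<1$ is left over with probability at most $e^{-9}$. So the final cost is $\Lambda$ with conditional probability at least $1/2$.

For large enough finite $M$ and $R$, the approximation ratio is therefore at least $\ell\Lambda=\ell^2Wv_n$ with probability at least $1/50$. We have $W=\Omega(k^{1-1/\ell})$, $G(n)\ge G(k)/3$ and $\lambda(n)\le\lambda(k)$. Item 2 of Lemma~\ref{lem:weights} now gives $\ell^2Wv_n=\Omega(\ell^2k^{1-1/\ell}G(k)/\lambda(k))$.
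\end{proof}

\end{document}
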